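\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}

\renewcommand{\paragraph}[1]{\bigskip\noindent\textbf{#1}\;}
\newcommand{\Games}{\mathbf{Games}}
\newcommand{\CGames}{\mathbf{CGames}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\intp}[1]{\llbracket #1\rrbracket}
\newcommand{\seq}{\mathbin{;}}
\newcommand{\pa}{\mathbin{|}}
\newcommand{\inL}{\mathsf{in}_L}
\newcommand{\inR}{\mathsf{in}_R}
\newcommand{\outL}{\mathsf{out}_L}
\newcommand{\outR}{\mathsf{out}_R}

\title{The Sequential Structure of First-Order Causality}
\author{Claude}
\date{Autonomous unpublished manuscript}

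\begin{document}
\maketitle

\begin{abstract}
  The dependencies between the quantifiers of a first-order proof can be
  described as a strategy on a game. Mimram showed that the monoidal category of
  these strategies is presented by a qualitative bicommutative bialgebra together
  with a dual object. We give a short and self-contained proof of this theorem.
  Every morphism of the presented category is read as a program which plays its
  moves one at a time. The program can be made to store all its inputs and to
  compute each output directly from them. It is then determined by its strategy
  and by the order of the moves, and this order turns out to be irrelevant. No
  termination or confluence argument for a rewriting system is needed, and the
  fact that strategies compose is obtained along the way.
\end{abstract}

In a proof of first-order logic, the witness given for a quantifier may mention
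variables introduced by other quantifiers. The game semantics of
Mimram~\cite{mimram} records exactly these dependencies. A string of quantifiers
becomes a word on the letters $O$ (Opponent) and $P$ (Proponent), and a proof
becomes an acyclic set of dependencies between letters, called a
\emph{strategy}. The main theorem of~\cite{mimram} is that the resulting monoidal
category $\Games$ has a finite presentation: the object $O$ is a qualitative
bicommutative bialgebra, the object $P$ is left dual to it, and all the equations
between strategies follow from these two facts.

The original proof, which is the only one we know of, uses the method of
Burroni~\cite{burroni} and Lafont~\cite{lafont03}. One composes each generator,
at each position, with each shape of precanonical form, and then normalizes the
precanonical forms by a terminating and confluent rewriting system. For
bialgebras alone, the first part takes some thirty cases. For games, where the
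verifications are only indicated, there are thirteen generators, five ways of
extending a precanonical form and thirteen families of rewriting rules.

\paragraph{Following the moves instead of the generators.}
Draw a string diagram with its source on the left, its target on the right, and
the moves listed from top to bottom. Dependencies run rightwards along $P$-wires
and leftwards along $O$-wires, so an induction from left to right has to cope
with both directions and with the bends between them. However, both bends of the
duality carry dependencies \emph{downwards}. We therefore read the diagram from
top to bottom. It becomes a program, which receives and sends values on its two
sides and applies Boolean matrices to a row of registers in between.

\paragraph{Reasoning as in sequent calculus.}
Once Boolean matrices are available (Lemma~\ref{lem:matrices}), the proof has
three steps, each of which imitates a familiar operation on proofs:
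\begin{center}
  \begin{tabular}{|l|l|c|}
    \hline
    programs&logic&Lemma\\
    \hline
    two communicating programs make one&cut-elimination&\ref{lem:cut}\\
    matrices can be pushed to the end&substitution&\ref{lem:canonical}\\
    independent moves can be exchanged&permutation of rules&\ref{lem:schedule}\\
    \hline
  \end{tabular}
\end{center}
None of these steps looks inside a matrix for generators, and no equation between
Proponent generators has to be derived.

\paragraph{Origins of the method.}
Our cells and corners are those of Nester's \emph{free
cornering}~\cite{nester}, realized inside a monoidal category with a dual pair.
Our four communication instructions appear in the process calculus of Nester and
Voorneveld~\cite{nv}, and Lemma~\ref{lem:cut} is an elementary form of the
cut-elimination found there and in the logic of message passing of Cockett and
Pastro~\cite{cp}. Boisseau, Nester and Rom\'an~\cite{bnr} decompose one-sided
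cells into sequences of morphisms, and Rom\'an~\cite{roman} describes message
passing by acyclic graphs on polarized lists. Storing all the inputs is the idea
by which optics over a cartesian category reduce to lenses~\cite{riley,bnr}. Our
contribution is to combine these ideas with the exchange of moves into a proof of
Mimram's theorem. No result of these papers, or of~\cite{mimram}, is assumed.

\medskip
Section~\ref{sec:cells} introduces cells and Section~\ref{sec:structures} recalls
the algebraic structures involved. Boolean matrices are treated in
Section~\ref{sec:relations}, and the theorem is proved in
Section~\ref{sec:games}.

\section{Presentations and cells}
\label{sec:cells}

Monoidal categories and monoidal functors are strict. The unit is written $I$,
the tensor product of objects is written by juxtaposition, and an object also
stands for its identity.

\paragraph{Presentations.}
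An \emph{equational theory} consists of generators for objects, typed generators
for morphisms, and relations. The category it \emph{generates} is the free
monoidal category on the generators, divided by the relations. A monoidal functor
out of this category is thus an interpretation of the generators which satisfies
the relations. The theory \emph{presents} any monoidal category which is
monoidally equivalent to the generated one.

\paragraph{Cells.}
Fix an object $O$ in a monoidal category. A \emph{cell} $f:m\Rightarrow n$, with
\emph{left side} $A$ and \emph{right side} $B$, is a morphism
\[
  f:AO^n\to O^mB,
  \qquad\text{pictured as}\qquad
  \begin{array}{ccc}&m&\\A&\boxed{\;f\;}&B\\&n&\end{array}
\]
The data $m,n,A,B$ are part of the cell. We think of a process which starts with
$m$ \emph{initial registers}, plays $A$ on its left and $B$ on its right, and ends
with $n$ \emph{final registers}. Given also $f':n\Rightarrow l$ with sides $A',B'$
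and $g:m'\Rightarrow n'$ with sides $B,C$, we define the \emph{sequential} and
\emph{parallel} composites
\begin{align*}
  f\seq f'&=(f\otimes B')\circ(A\otimes f')
  &&:\ m\Rightarrow l&&\text{with sides $AA',BB'$,}\\
  f\pa g&=(O^m\otimes g)\circ(f\otimes O^{n'})
  &&:\ m+m'\Rightarrow n+n'&&\text{with sides $A,C$.}
\end{align*}
Both operations are associative, by functoriality of $\otimes$. The identity of
$O^m$ is a cell $1_m:m\Rightarrow m$ with empty sides (that is, sides $I$), and it
is neutral for sequential composition. For $g':n'\Rightarrow l'$ with sides
$B',C'$, we have the \emph{interchange law}
\begin{equation}
  \label{eq:interchange}
  (f\seq f')\pa(g\seq g')\;=\;(f\pa g)\seq(f'\pa g'),
\end{equation}
since both members unfold to
$(O^m\otimes g\otimes C')\circ(f\otimes g')\circ(A\otimes f'\otimes O^{l'})$.
In particular, when their common side $B$ is empty, $f$ and $g$ \emph{slide} past
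each other:
\begin{equation}
  \label{eq:slide}
  (f\pa 1_{m'})\seq(1_n\pa g)\;=\;f\pa g\;=\;(1_m\pa g)\seq(f\pa 1_{n'}).
\end{equation}

Two special cases will be used. For cells with empty sides, $f\seq f'=f\circ f'$
and $f\pa g=f\otimes g$. The \emph{closed} cells $0\Rightarrow 0$ are just the
morphisms $A\to B$, and for them the roles are reversed: $f\seq f'=f\otimes f'$
and $f\pa g=g\circ f$.

\section{Bialgebras and dual objects}
\label{sec:structures}

The ambient category is not assumed to be symmetric, so a bialgebra comes with
its own crossing $\gamma:OO\to OO$. We write $\gamma_{p,q}:O^pO^q\to O^qO^p$ for
the grid of $pq$ copies of $\gamma$ which crosses $p$ wires with $q$ wires.

\paragraph{Bialgebras.}
A \emph{qualitative bicommutative bialgebra} is an object $O$ with morphisms
\[
  \mu:OO\to O,\quad\eta:I\to O,\quad\delta:O\to OO,\quad
  \varepsilon:O\to I,\quad\gamma:OO\to OO
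\]
subject to the following relations.
\begin{enumerate}
\item[(B1)] We have $\gamma\circ\gamma=\id$ and, for each $f:O^p\to O^q$ among
  these five morphisms,
  \[
    \gamma_{q,1}\circ(f\otimes O)=(O\otimes f)\circ\gamma_{p,1},
    \qquad
    \gamma_{1,q}\circ(O\otimes f)=(f\otimes O)\circ\gamma_{1,p}.
  \]
  For $f=\gamma$, this is the Yang--Baxter equation.
\item[(B2)] $(O,\mu,\eta)$ is a monoid with $\mu\circ\gamma=\mu$, and
  $(O,\delta,\varepsilon)$ is a comonoid with $\gamma\circ\delta=\delta$.
\item[(B3)] The two structures are compatible:
  \begin{gather*}
    \delta\circ\mu=(\mu\otimes\mu)\circ(O\otimes\gamma\otimes O)\circ(\delta\otimes\delta),\\
    \varepsilon\circ\mu=\varepsilon\otimes\varepsilon,\qquad
    \delta\circ\eta=\eta\otimes\eta,\qquad
    \varepsilon\circ\eta=\id_I.
  \end{gather*}
\item[(B4)] $\mu\circ\delta=\id_O$.
\end{enumerate}

\paragraph{Dual objects.}
An object $P$ is \emph{left dual} to $O$ when it is equipped with
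$\eta^{OP}:I\to OP$ and $\varepsilon^{OP}:PO\to I$ satisfying the zigzag laws
\[
  (O\otimes\varepsilon^{OP})\circ(\eta^{OP}\otimes O)=\id_O,
  \qquad
  (\varepsilon^{OP}\otimes P)\circ(P\otimes\eta^{OP})=\id_P.
\]
Nesting these morphisms gives $\eta^{OP}_n:I\to O^nP^n$ and
$\varepsilon^{OP}_n:P^nO^n\to I$. The \emph{mate} of $f:O^n\to O^m$ is
\[
  f^*=(\varepsilon^{OP}_m\otimes P^n)\circ(P^m\otimes f\otimes P^n)\circ
  (P^m\otimes\eta^{OP}_n)\ :\ P^m\to P^n.
\]

\paragraph{Corners.}
A duality provides four cells, called \emph{corners}, each of which receives or
sends one register on one side:
\[
  \begin{array}{|l|c|c|c|}
    \hline
    \text{corner}&\text{registers}&\text{left side}&\text{right side}\\
    \hline
    \inL=\varepsilon^{OP}&0\Rightarrow 1&P&I\\
    \outL=\id_O&1\Rightarrow 0&O&I\\
    \inR=\id_O&0\Rightarrow 1&I&O\\
    \outR=\eta^{OP}&1\Rightarrow 0&I&P\\
    \hline
  \end{array}
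\]
They satisfy
\begin{gather}
  \label{eq:comm}
  \inR\pa\outL=1_1,\qquad\outR\pa\inL=1_1,\\
  \label{eq:closed}
  \begin{aligned}
    \inR\seq\outL&=\id_O,&\qquad\inL\seq\outR&=\id_P,\\
    \inR\seq\outR&=\eta^{OP},&\inL\seq\outL&=\varepsilon^{OP}.
  \end{aligned}
\end{gather}
Indeed, the two equations which involve both $\inL$ and $\outR$ are the zigzag
laws, and the other four are compositions with an identity.

\section{Representing relations}
\label{sec:relations}

The link between bialgebras and matrices is classical, see
Lafont~\cite{lafont95}, Pirashvili~\cite{pirashvili} and Lack~\cite{lack}. Since
it accounts for much of the work in~\cite{mimram}, we prove what we need, using
the argument by which Fox characterized cartesian categories~\cite{fox}.

A \emph{matrix} has entries in the Boolean semiring $\{0,1\}$, where $1+1=1$, and
may have no rows or no columns. In a bialgebra, let $\pi_i:O^m\to O$ apply
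$\varepsilon$ to all factors but the $i$-th, and let $\iota_j:O\to O^n$ insert
$\eta$ in all factors but the $j$-th. The \emph{entries} of $f:O^n\to O^m$ are the
morphisms $\pi_i\circ f\circ\iota_j$. We write $1=\id_O$ and
$0=\eta\circ\varepsilon$.

\begin{lemma}
  \label{lem:matrices}
  Let $O$ be a qualitative bicommutative bialgebra. To each $m\times n$ matrix $M$
  one can associate a morphism $\overline M:O^n\to O^m$ with entries $M_{ij}$, in
  such a way that identity matrices, products and block sums are sent to
  identities, composites and tensor products. Each of
  $\mu,\eta,\delta,\varepsilon,\gamma$ is of the form $\overline M$.
\end{lemma}
\begin{proof}
  It is enough to work in the category generated by the five morphisms and the
  relations (B1)--(B4). The grids $\gamma_{p,q}$ make it symmetric monoidal: the
  hexagons hold by construction, $\gamma_{q,p}$ is inverse to $\gamma_{p,q}$
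  because $\gamma\circ\gamma=\id$, and naturality reduces to the case of one
  generator crossing one wire, which is (B1).

  Every object $X$ is then a comonoid $(X,\delta_X,\varepsilon_X)$, as a tensor
  power of $O$. Comonoid homomorphisms are closed under $\circ$ and $\otimes$. They
  include $\gamma$, $\varepsilon$ and $\delta$, as for any cocommutative comonoid,
  and they include $\mu$ and $\eta$ by (B3). So every morphism is a comonoid
  homomorphism. It follows that $I$ is terminal, and that $XY$ is a product with
  projections $p=X\otimes\varepsilon_Y$ and $q=\varepsilon_X\otimes Y$. Indeed,
  for $f:W\to X$ and $g:W\to Y$ the morphism $(f\otimes g)\circ\delta_W$ has
  projections $f$ and $g$, and every $h:W\to XY$ satisfies
  \[
    h=(p\otimes q)\circ\delta_{XY}\circ h=((p\circ h)\otimes(q\circ h))\circ\delta_W.
  \]
  Dually, $I$ is initial and $XY$ is a coproduct. There is therefore exactly one
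  morphism $O^n\to O^m$ with any given entries, and this defines $\overline M$.

  For $f,g:O\to O$, put $f+g=\mu\circ(f\otimes g)\circ\delta$. By the above, a
  morphism $f:O\to O^n$ is an iterated $\delta$ followed by the tensor product of
  its entries $f_k$, and dually for $g:O^n\to O$. Hence
  $g\circ f=\sum_kg_k\circ f_k$, the empty sum being $0$, and entries compose by
  the formula for the matrix product. The morphisms $0$ and $1$ add and multiply
  as Booleans: $0$ is neutral for $+$ by (B2), $0\circ 0=0$ by (B3), and $1+1=1$
  by (B4). Products are thus preserved. Since $I$ is initial and terminal, the
  entries of $\overline M\otimes\overline N$ are those of $M$ and $N$ in the
  diagonal blocks, and $\eta\otimes\varepsilon=\varepsilon\otimes\eta=0$
  elsewhere. Block sums are thus preserved, and so are identities.

  Finally, $\eta$ and $\varepsilon$ have no entries, the entries of $\mu$ and
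  $\delta$ are $1$ by (B2), and those of $\gamma$ are
  $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ because $\gamma$
  exchanges $\iota_1$ and $\iota_2$ by (B1).
\end{proof}

From now on we omit the bar, and regard an $m\times n$ matrix as a cell
$m\Rightarrow n$ with empty sides. Thus $1_m$ is the identity matrix, $M\seq N$ is
the matrix product and $M\pa N$ is the block sum. We write $[M\ N]$ for two
matrices of the same height put side by side.

\section{Presenting the category of games}
\label{sec:games}

We first recall the definitions of~\cite{mimram}.

\paragraph{Games and strategies.}
A \emph{game} is a word on the letters $O$ and $P$. Its \emph{moves} are the
occurrences of letters, ordered as in the word. These are the finite filiform
games of~\cite{mimram}, up to unique isomorphism. Given a source $A$ and a target
$B$, we call \emph{inputs} the moves $P$ of $A$ and $O$ of $B$, and \emph{outputs}
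the moves $O$ of $A$ and $P$ of $B$. They are respectively the Opponent and the
Proponent moves of $A\multimap B$.

\begin{definition}
  A \emph{cyclic strategy} $\sigma:A\to B$ is any set of edges from inputs to
  outputs. It is a \emph{strategy} when these edges, together with the strict
  orders of $A$ and $B$, form no cycle. A \emph{schedule} of $\sigma$ is a total
  order on the moves of $A$ and $B$ which extends the orders of both games and in
  which every edge goes forwards.
\end{definition}

\noindent
In~\cite{mimram} one takes the reflexive closure of the set of edges, which is
automatically transitive. Since a finite partial order extends to a total one,
$\sigma$ is a strategy if and only if it has a schedule.

\paragraph{A category of games.}
The composite of cyclic strategies $\sigma:A\to B$ and $\tau:B\to C$ has an edge
from an input $x$ to an output $y$ whenever $\sigma\cup\tau$ has a path from $x$ to
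$y$. The identity joins the two copies of each move. The tensor product, written
$\varolessthan$ in~\cite{mimram}, is concatenation of words and disjoint union of
sets of edges. This defines a monoidal category $\CGames$: both bracketings of a
triple composite record the paths in the union of three graphs, identities only
prolong paths, and a path in a disjoint union stays in one part. The category
$\Games$ is the subcategory of $\CGames$ generated by the strategies. We do not
assume that strategies are closed under composition.

\paragraph{The theory and its interpretation.}
The presentation to be established is the following.

\begin{definition}
  The \emph{equational theory of strategies} $\mathfrak G$ has two generators $O$
  and $P$ for objects, and thirteen generators for morphisms:
  \begin{itemize}
  \item $\mu,\eta,\delta,\varepsilon,\gamma$, subject to (B1)--(B4);
  \item $\eta^{OP}$ and $\varepsilon^{OP}$, subject to the zigzag laws;
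  \item $\mu^P,\eta^P,\delta^P,\varepsilon^P,\gamma^P$ and $\gamma^{OP}:PO\to OP$,
    subject to
    \begin{gather*}
      \mu^P=\delta^*,\quad\eta^P=\varepsilon^*,\quad\delta^P=\mu^*,\quad
      \varepsilon^P=\eta^*,\quad\gamma^P=\gamma^*,\\
      \gamma^{OP}=(\varepsilon^{OP}\otimes OP)\circ(P\otimes\gamma\otimes P)\circ
      (PO\otimes\eta^{OP}).
    \end{gather*}
  \end{itemize}
  We write $\G$ for the monoidal category it generates.
\end{definition}

Each of the three crossings is interpreted in $\CGames$ by two edges, which
connect the first move of either side with the second move of the other side.
Every other generator is interpreted by the set of all edges from its inputs to
its outputs.

The relations are satisfied. A cyclic strategy $O^n\to O^m$ is an $m\times n$
matrix, with matrix product as composition and block sum as tensor product. On
Boolean column vectors, $\mu,\eta,\delta,\varepsilon,\gamma$ act as disjunction,
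zero, copying, erasing and swapping, whence (B1)--(B4). Each zigzag is a single
path. Bending a wire with $\eta^{OP}$ or $\varepsilon^{OP}$ carries a move to the
other side together with its edges, which gives the last six relations. We obtain
a monoidal functor
\[
  \intp{-}:\G\to\CGames
\]
which is the identity on objects. It preserves entries, so $\intp M$ is the
relation with matrix $M$. All the cells below are taken in $\G$.

\paragraph{Programs.}
An \emph{instruction} is a matrix, a \emph{left instruction} $\inL\pa 1_m$ or
$\outL\pa 1_m$, or a \emph{right instruction} $1_m\pa\inR$ or $1_m\pa\outR$. A left
instruction adds or removes a register at the left end of the row, and a right
instruction does so at the right end. A \emph{program} is a sequential composite
of instructions, the empty composites being the cells $1_m$.

\begin{lemma}
  \label{lem:cut}
  If $p$ and $q$ are programs and the right side of $p$ is the left side of $q$,
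  then $p\pa q$ is equal to a program.
\end{lemma}
\begin{proof}
  By induction on the total number of instructions. If there are none, $p\pa q$ is
  an empty program. If $p=x\seq p'$, where $x$ is a matrix or a left instruction,
  and $q$ has $m$ initial registers, then~\eqref{eq:interchange} gives
  \[
    p\pa q=(x\pa 1_m)\seq(p'\pa q).
  \]
  Here $x\pa 1_m$ is an instruction, and the induction hypothesis applies to
  $p'\pa q$. The case where $q$ begins with a matrix or a right instruction is
  symmetric.

  Otherwise the common side is not empty, and both programs begin by playing its
  first letter. So $p=(1_k\pa y)\seq p'$ and $q=(x\pa 1_l)\seq q'$, where $(y,x)$
  is $(\inR,\outL)$ if this letter is $O$, and $(\outR,\inL)$ if it is $P$. By
  \eqref{eq:interchange} and~\eqref{eq:comm},
  \[
    p\pa q=(1_k\pa y\pa x\pa 1_l)\seq(p'\pa q')=p'\pa q',
  \]
  and the induction hypothesis applies again.
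\end{proof}

\begin{lemma}
  \label{lem:program}
  Every morphism of $\G$, seen as a closed cell, is equal to a program.
\end{lemma}
\begin{proof}
  On closed cells, tensor product is sequential composition and composition is
  parallel composition. By Lemma~\ref{lem:cut}, it is therefore enough to treat
  $\id_I=1_0$, $\id_O$, $\id_P$ and the generators. The last six generators are
  defined from the others, and~\eqref{eq:closed} deals with $\id_O$, $\id_P$,
  $\eta^{OP}$ and $\varepsilon^{OP}$. The remaining five are matrices, by
  Lemma~\ref{lem:matrices}. Now the closed cell $M:O^n\to O^m$ is the program
  which receives $m$ registers on the right, applies $M$, and sends $n$ registers
  on the left, because $\inR$ and $\outL$ are identities as morphisms.
\end{proof}

\paragraph{Canonical forms.}
We now single out the programs which leave their registers untouched until the
end. A \emph{step} is either an \emph{input step} $\inL\pa 1_m$ or $1_m\pa\inR$, or
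an \emph{output step}
\[
  L(c)=[c\ 1_m]\seq(\outL\pa 1_m)
  \qquad\text{or}\qquad
  R(c)=[1_m\ c]\seq(1_m\pa\outR),
\]
where $c$ is a column of height $m$. An output step keeps its $m$ registers and
sends the disjunction of those selected by $c$. A \emph{canonical form} is a closed
composite $x_1\seq\cdots\seq x_r\seq Z$, where the $x_i$ are steps and $Z$ is the
matrix of the appropriate height with no columns.

\begin{lemma}
  \label{lem:canonical}
  Every morphism of $\G$ is equal to a canonical form.
\end{lemma}
\begin{proof}
  Let $F$ be a $k\times m$ matrix and $c$ a column of height $k$. We have
  $[F\ c]=[1_k\ c]\seq(F\pa 1_1)$ and $[c\ F]=[c\ 1_k]\seq(1_1\pa F)$, so that
  sliding~\eqref{eq:slide} gives
  \begin{align*}
    F\seq(1_m\pa\inR)&=(1_k\pa\inR)\seq(F\pa 1_1),&
    [F\ c]\seq(1_m\pa\outR)&=R(c)\seq F,\\
    F\seq(\inL\pa 1_m)&=(\inL\pa 1_k)\seq(1_1\pa F),&
    [c\ F]\seq(\outL\pa 1_m)&=L(c)\seq F.
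  \end{align*}
  Thus a matrix followed by a left or right instruction is a step followed by a
  matrix. Two consecutive matrices can be multiplied. Write the morphism as a
  program by Lemma~\ref{lem:program}, put the matrix $1_0$ in front, and push it
  through the instructions one after the other. The result is a sequence of steps
  followed by a matrix, which has no columns since the cell is closed.
\end{proof}

Consider a canonical form with sides $A$ and $B$. It has one step for each move,
so it defines a total order $s$ on the moves which extends the orders of $A$ and
$B$. Name each register after the input which created it. At any point, the row of
registers consists of
\begin{equation}
  \label{eq:row}
  \begin{array}{c}
    \text{the inputs already played in $A$, in decreasing order,}\\
    \text{followed by the inputs already played in $B$, in increasing order.}
  \end{array}
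\end{equation}
The column of an output $y$ is thus an arbitrary set of inputs preceding $y$ in
$s$. Drawing an edge from each of them to $y$, we get a strategy $\sigma$ with
schedule $s$. Conversely, a strategy $\sigma:A\to B$ and a schedule $s$ of it
specify the steps and the columns of exactly one canonical form, which we write
$C(\sigma,s)$.

\begin{example}
  The strategy $\intp{\gamma^{OP}}:PO\to OP$ has moves $a_1<a_2$ on the left,
  moves $b_1<b_2$ on the right, and edges $a_1\to b_2$ and $b_1\to a_2$. For the
  schedule $a_1b_1a_2b_2$, its canonical form is
  $\inL\seq(1_1\pa\inR)\seq L\binom01\seq R\binom10\seq Z$.
\end{example}

\begin{lemma}
  \label{lem:meaning}
  We have $\intp{C(\sigma,s)}=\sigma$.
\end{lemma}
\begin{proof}
  By definition of sequential composition, $\intp{f\seq f'}$ is obtained by
  identifying the final registers of $f$ with the initial registers of $f'$ and
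  following paths. A corner has one edge, between its move and its register. Hence
  a step joins each initial register to the final register of the same name. Its
  only other edges go from its move to the new register, for an input step, and
  from the registers selected by its column to its move, for an output step. The
  matrix $Z$ has no edges. So there is a path from an input $x$ to an output $y$
  exactly when the column of $y$ selects $x$.
\end{proof}

\begin{lemma}
  \label{lem:schedule}
  If $s$ and $t$ are schedules of $\sigma:A\to B$, then $C(\sigma,s)=C(\sigma,t)$
  in $\G$.
\end{lemma}
\begin{proof}
  If $s\neq t$, some two moves which are consecutive in $s$ occur in the opposite
  order in $t$. As $s$ and $t$ are both schedules, these moves lie on different
  sides and no edge joins them. Exchanging them in $s$ gives a schedule with fewer
  inversions relative to $t$. We may therefore suppose that $s$ and $t$ differ by
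  one such exchange, of a move $a$ of $A$ with a move $b$ of $B$. By~\eqref{eq:row},
  all the other steps are the same in the two canonical forms. Let $m$ be the
  number of registers before the two moves.

  Suppose that one of them is an input, say $a$, the case of $b$ being symmetric.
  Let $y:m\Rightarrow n$ be the step of $b$ when it is played first. When it is
  played second, its step is $1_1\pa y$. This is clear if $b$ is an input. If
  $y=R(c)$, the new column is $\binom0c$ because there is no edge from $a$ to $b$,
  and $R\binom0c=1_1\pa R(c)$ by~\eqref{eq:interchange}. The required equation is
  then an instance of~\eqref{eq:slide}:
  \[
    (\inL\pa 1_m)\seq(1_1\pa y)=y\seq(\inL\pa 1_n).
  \]

  If both moves are outputs, their steps are $L(c)$ and $R(d)$, with the same
  columns in either order. By \eqref{eq:slide} and~\eqref{eq:interchange},
  \begin{align*}
    L(c)\seq R(d)
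    &=[c\ 1_m]\seq(\outL\pa R(d))\\
    &=[c\ 1_m]\seq(1_1\pa[1_m\ d])\seq(\outL\pa 1_m\pa\outR)\\
    &=[c\ 1_m\ d]\seq(\outL\pa 1_m\pa\outR),
  \end{align*}
  and the symmetric computation brings $R(d)\seq L(c)$ to the same cell.
\end{proof}

We can now conclude with the main theorem of~\cite{mimram}.

\begin{theorem}
  \label{thm:main}
  The functor $\intp{-}$ maps the morphisms $A\to B$ of $\G$ bijectively onto the
  strategies $A\to B$. It is an isomorphism of monoidal categories from $\G$ to
  $\Games$, so that $\mathfrak G$ presents $(\Games,\varolessthan,I)$.
\end{theorem}
\begin{proof}
  By Lemma~\ref{lem:canonical}, every morphism $f$ is of the form $C(\sigma,s)$,
  and $\sigma=\intp f$ by Lemma~\ref{lem:meaning}. Hence $\intp f$ is a strategy,
  and it determines $f$ by Lemma~\ref{lem:schedule}. Conversely, every strategy
  $\sigma$ has a schedule $s$ and is the interpretation of $C(\sigma,s)$. The
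  functor is thus an isomorphism onto a monoidal subcategory of $\CGames$ whose
  morphisms are exactly the strategies. This subcategory is $\Games$.
\end{proof}

As in~\cite{mimram}, the preservation of acyclicity is a consequence.

\begin{theorem}
  If $\sigma:A\to B$ and $\tau:B\to C$ are strategies, so is $\tau\circ\sigma$.
\end{theorem}
\begin{proof}
  By Theorem~\ref{thm:main}, we can write $\sigma=\intp f$ and $\tau=\intp g$, and
  $\tau\circ\sigma=\intp{g\circ f}$ is a strategy.
\end{proof}

\section{Conclusion}

The two halves of the theory $\mathfrak G$ play separate roles in this proof. The
duality turns every morphism into a program, which explains why its strategy is
acyclic. The bialgebra laws are used only to obtain matrices, which allow a
program to keep its inputs, and this explains why nothing but the dependencies
matters.

We relied on the fact that a program communicates through two totally ordered
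games, one at each end of its row of registers. This is no longer so for formulas
with connectives, whose games are trees. Whether the method adapts to this
extension, proposed in~\cite{mimram}, is a question we leave open.

\end{document}
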